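# Modular polynomials in quasi-linear time from the $q$-expansion of $j$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunzweiler and Robert proved unconditionally that the modular polynomial $\Phi_\ell$ can be computed by a CRT algorithm in time $O(\ell^3\log^3\ell\log\log\ell)$. Their proof deforms isogenies of abelian varieties of dimension 8. We give a short proof based on an identity for truncated power series. The resulting algorithm is deterministic. It also computes $\Phi_\ell$ modulo any integer in time quasi-linear in the size of the output.

## 1. Introduction

Let $\ell$ be a prime. The classical modular polynomial $\Phi_\ell\in\mathbb Z[X,Y]$ occupies $O(\ell^3\log\ell)$ bits. The best previous results on computing it are as follows.

- The classical methods use the $q$-expansion of $j$. They take time $O(\ell^{3+\varepsilon})$ modulo a small prime and $O(\ell^{4+\varepsilon})$ over $\mathbb Z$. See [Elk] and the survey in [BLS, §1].
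- Enge [Eng] obtained $O(\ell^3\log^{4+\varepsilon}\ell)$ by floating-point evaluation and interpolation, assuming that rounding errors are harmless. See [KR, §1.1] on removing this assumption using work of Kieffer.
- Bröker, Lauter and Sutherland [BLS] obtained expected time $O(\ell^3\log^3\ell\log\log\ell)$ under GRH, using isogeny volcanoes and the Chinese remainder theorem (CRT). Leroux [Ler] gave heuristic algorithms based on supersingular curves.
- Kunzweiler and Robert [KR], developing a sketch in [Rob], proved the bound of [BLS] unconditionally.

The proof in [KR] is the only unconditional proof of this bound that I know. It uses Linnik's theorem, torsion bases of supersingular curves, Vélu's formulas, Kani's lemma, isogenies in dimension 8 in theta coordinates, and deformations of abelian schemes. We prove the same theorem with none of these.

Time means bit operations. Let $\mathsf M(n)$ denote either of the bounds $n\log n\log\log n$ [SS] or $n\log n$ [HH] for multiplying $n$-bit integers.

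**Theorem 1.** *There is a deterministic, unconditional CRT algorithm which, given a prime $\ell$, computes $\Phi_\ell$ in time $O(\mathsf M(\ell^3\log\ell)\log\ell)$. This is $O(\ell^3\log^3\ell\log\log\ell)$ with the first choice of $\mathsf M$, and $O(\ell^3\log^3\ell)$ with the second.*

**Theorem 2.** *There is a deterministic algorithm which, given a prime $\ell$ and an integer $m\ge2$, computes $\Phi_\ell\bmod m$ in time $O(\mathsf M(\ell^2\log(\ell m))\log\ell)$.*

**What is new.** The main contribution is the proof of Theorem 1, in §§3–5. The statements also go beyond [KR] in two ways. First, the algorithm of [KR] samples random points, while ours is deterministic. Second, for a general prime modulus $p$, [KR] obtains $\ell^2(\log p+\log\ell)^{O(1)}$ given a supersingular curve with known endomorphism ring, which can be found efficiently under GRH. Theorem 2 needs no such input, allows every modulus, and is quasi-linear in $\log m$. I make no claim about practical running times.

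**The idea, and credit.** As in the classical methods, the task is to find the equation of degree $\ell$ satisfied by $j(q^{1/\ell})$ over the Laurent series in $q$. An equation of degree $2^r$ could be found by $r$ root-squaring steps, but $\ell$ is prime. However, we need only about $\ell^2$ coefficients of the equation. After a change of variable, these coincide with the first coefficients of an equation whose degree is a power of two near $\ell^3$. So $O(\log\ell)$ root-squaring steps on series of length about $\ell^2$ suffice.

Lemma 3 below is a form of Graeffe's root squaring. It is inspired by the power series composition algorithm of Kinoshita and Li [KL], which builds on Bostan and Mori [BM]. Corollary 4(b) is a known consequence of [KL], and we reprove it in a few lines. To my knowledge, the arbitrary multiplier $\beta$ in Lemma 3 and the reduction in Proposition 5 are new.

## 2. Standard facts

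Apart from Chebyshev's bound for the $n$-th prime, we use only the following.

**(F1) The modular polynomial** [Cox, §11]. Regard $j$ as the formal series $j(t)=t^{-1}+744+\cdots\in\mathbb Z((t))$. The polynomial $\Phi_\ell\in\mathbb Z[X,Y]$ has degree $\ell+1$ in each variable. With $q=t^\ell$,
$$\Phi_\ell(j(q),Y)=\bigl(Y-j(q^\ell)\bigr)\,W(Y),\qquad W(Y)=\prod_{\zeta^\ell=1}\bigl(Y-j(\zeta t)\bigr).$$

**(F2) A formula for $j$.** By Weber's formula [Cox, §12] and Euler's pentagonal number theorem,
$$t\,j(t)=\frac{(1+256\,tH)^3}{H},\qquad H=\left(\frac{E(t^2)}{E(t)}\right)^{24},\qquad E(t)=\sum_{k\in\mathbb Z}(-1)^kt^{k(3k-1)/2}.$$

**(F3) Height** [BS]. The coefficients of $\Phi_\ell$ have absolute value at most $\ell^{6\ell}e^{18\ell}$.

**(F4) Fast arithmetic** [GG, Chapters 8–10]. By Kronecker substitution, a ring operation in $(\mathbb Z/m\mathbb Z)[t]/(t^N)$ takes time $O(\mathsf P(N))$, where
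$$\mathsf P(N)=\mathsf M(N\log(Nm)).$$
For a series with constant term 1, Newton iteration computes within the same bound its inverse, its square root if $2\nmid m$, and its cube root if $3\nmid m$. The roots are taken with constant term 1. Chinese remaindering for coprime moduli whose product has $n$ bits takes time $O(\mathsf M(n)\log n)$.

Throughout, $R=\mathbb Z/m\mathbb Z$. For integers $n$ and $d\ge1$, we write $n\bmod d$ for the residue in $\{0,\dots,d-1\}$.

## 3. A doubling identity

Let $N\ge2$ and $S=R[t]/(t^N)$. Fix an integer $\beta$ and a series $V\in1+tS$. For $d\ge1$ and $F=\sum_k f_kt^k\in S$, put
$$\langle F\rangle_d=\sum_k f_k\,t^k\,V^{\beta k\bmod d}\in S.$$
The map $F\mapsto\langle F\rangle_d$ is $R$-linear and preserves constant terms. For $d=1$ it is the identity. It appears only in the analysis and is never evaluated by the algorithm.

For given $d$, call an exponent $k$ *low* if $(\beta k\bmod 2d)<d$, and *high* otherwise. Split each series accordingly as $F=F^{\rm lo}+F^{\rm hi}$.

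**Lemma 3.** *Suppose that $\langle a\rangle_d=V^d$, and put $A=a^{\rm lo}$ and $B=a^{\rm hi}$. Then*
$$V^{2d}=\langle A^2+2B-B^2\rangle_{2d},\tag{1}$$
*and for every $F\in S$,*
$$\langle A\rangle_d\,\langle F\rangle_d=\langle AF^{\rm lo}+(1-B)F^{\rm hi}\rangle_{2d}.\tag{2}$$

*Proof.* Let $r_k=\beta k\bmod d$. Then $\beta k\bmod 2d$ equals $r_k$ if $k$ is low, and $r_k+d$ if $k$ is high. If $k$ and $k'$ are both low or both high, it follows that $\beta(k+k')\bmod 2d=r_k+r_{k'}$, because $0\le r_k+r_{k'}<2d$. By linearity we obtain two rules:

- $V^d\langle F\rangle_d=\langle F\rangle_{2d}$ if $F$ has only high terms.
- $\langle F\rangle_d\langle G\rangle_d=\langle FG\rangle_{2d}$ if $F$ and $G$ both have only low terms, or both have only high terms.

The hypothesis says that $\langle A\rangle_d=V^d-\langle B\rangle_d$. Squaring and applying the rules gives
$$\langle A^2\rangle_{2d}=V^{2d}-2\langle B\rangle_{2d}+\langle B^2\rangle_{2d},$$
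which is (1). Similarly,
$$\langle A\rangle_d\langle F\rangle_d=\langle A\rangle_d\langle F^{\rm lo}\rangle_d+\bigl(V^d-\langle B\rangle_d\bigr)\langle F^{\rm hi}\rangle_d=\langle AF^{\rm lo}+F^{\rm hi}-BF^{\rm hi}\rangle_{2d},$$
which is (2). ∎

For example, take $V=1+t$ and $\beta=1$. Two applications of (1) send $1+t$ to $1+2t-t^2$ and then to $1+4t+2t^2-t^4$. Indeed, $V^4=1+4tV+2t^2V^2-t^4$.

**Corollary 4.** *Each of the following tasks can be done in time $O(\mathsf P(N)\log N)$.*

*(a) Given $V$, a power of two $d\le N^2$, and $\beta$ with $|\beta|\le d$, find $a\in S$ with $\langle a\rangle_d=V^d$.*

*(b) Given $f\in S$ and $U\in1+tS$, find $g\in S$ with $g(tU)=f$.*

*Proof.* (a) Start from $a=V$, which satisfies $\langle a\rangle_1=V$, and apply (1) $\log_2d$ times. Each step takes $O(1)$ ring operations in $S$. Separating low from high exponents needs only a running counter for the residue of $\beta k$, which costs $O(N\log N)$ per step.

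(b) Take $V=U$ and $\beta=1$, and let $d$ be the least power of two with $d\ge N$. Then $\langle F\rangle_d=F(tU)$ for all $F\in S$.

Run (a), carrying along two more series, initially $f$ and $1$. At each step, update both by
$$F\mapsto AF^{\rm lo}+(1-B)F^{\rm hi}.$$
By (2), their final values $F$ and $G$ satisfy $F(tU)=Df$ and $G(tU)=D$. Here $D$ is the product of the factors $\langle A\rangle$ from all the steps. Each factor has constant term 1, since $a$ does and the exponent $0$ is low. So $G$ has constant term 1, and $g=F/G$ satisfies $g(tU)=f$. ∎

The solution in (b) is unique, because $(tU)^k=t^k+O(t^{k+1})$.

## 4. From degree $\ell$ to a power of two

Let $J\in1+tR[[t]]$, and put $x=J/t$ and $q=t^\ell$. Every integer $k$ can be written uniquely as $k=\ell n-i$ with $n\in\mathbb Z$ and $0\le i<\ell$. Define
$$\mu_k=q^nx^i=t^k+O(t^{k+1}).$$
By triangularity, every element of $R((t))$ has a unique expansion $\sum_{k\gg-\infty}a_k\mu_k$ with $a_k\in R$. Its terms with $k<N$ are determined by requiring equality modulo $t^N$. In particular,
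$$qx^\ell=J^\ell=\sum_{k\ge0}a_k\mu_k\tag{3}$$
for unique $a_k\in R$. This is an equation of degree $\ell$ for $x$ over $R((q))$.

**Proposition 5.** *Let $m$ be odd and $N=\ell^2+\ell+1$. Given $J\bmod t^N$, the coefficients $a_0,\dots,a_{N-1}$ in (3) can be computed in time $O(\mathsf P(N)\log N)$.*

*Proof.* Let $d$ be the least power of two with $d\ge\ell^3$. Then $d\le N^2$. Write
$$d=b\ell+c,\qquad 0\le c<\ell,$$
so that $b\ge\ell^2$. Let $V\in1+tR[[t]]$ satisfy $V^d=J^\ell$, and put $s=tV^b/J$. We compute $V$ and $V^b/J$ modulo $t^N$ by binary powering, $\log_2d$ square roots and one inversion. By (F4), this is within the stated time.

The definitions give
$$x=s^{-1}V^b,\qquad q=s^\ell V^c.$$
Hence, for $k=\ell n-i$ with $0\le i<\ell$,
$$\mu_k=s^k\,V^{cn+bi},\qquad cn+bi=dn-bk.$$
Suppose that $0\le k<N$. Then $0\le n\le\ell+1$, so $0\le cn\le\ell^2-1<b$. It follows that $0\le cn+bi<b\ell\le d$. Therefore
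$$\mu_k=s^k\,V^{(-bk)\bmod d}\qquad(0\le k<N).\tag{4}$$

Use Corollary 4(b), with $U=V^b/J$, to find $v\in1+tS$ such that $v(s)\equiv V\pmod{t^N}$. Then apply Corollary 4(a) to the series $v$, with $\beta=-b$. This gives coefficients $a'_k$ such that
$$v^d\equiv\sum_{k=0}^{N-1}a'_k\,t^k\,v^{(-bk)\bmod d}\pmod{t^N}.$$
Substitute $s$ for $t$. By (4), the result is $J^\ell\equiv\sum_{k=0}^{N-1}a'_k\mu_k\pmod{t^N}$. By uniqueness, $a'_k=a_k$ for $0\le k<N$. ∎

## 5. Computing $\Phi_\ell$

### Proof of Theorem 2 for odd $m$

Let $N=\ell^2+\ell+1$ and $J(t)=t\,j(t)$, so that $x=j(t)$.

*Step 1: compute $J$.* By (F2) and (F4), we obtain $J$ modulo $(m,t^N)$ in time $O(\mathsf P(N))$.

*Step 2: compute $W$.* The polynomial $W$ in (F1) has coefficients in $\mathbb Z((q))$, since it is the quotient of $\Phi_\ell(j(q),Y)$ by the monic polynomial $Y-j(q^\ell)$. So we may reduce it modulo $m$.

It is monic of degree $\ell$, and $W(x)=0$. The equation $qW(x)=0$ therefore expands $qx^\ell$ in the monomials $q^nx^i$ with $0\le i<\ell$. By uniqueness, this expansion is (3). Thus, with $a_k=0$ for $k<0$,
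$$qW(Y)=qY^\ell-\sum_{n\ge0}\ \sum_{i=0}^{\ell-1}a_{\ell n-i}\,q^nY^i .$$
The terms with $n\le\ell+1$ have $\ell n-i<N$. So Proposition 5 gives $qW(Y)\bmod q^{\ell+2}$ in time $O(\mathsf P(N)\log\ell)$.

*Step 3: change variable from $q$ to $1/j$.* Put $u=1/j(q)=q/J(q)$, and write $\Phi_\ell=\sum_{h,i}\phi_{h,i}X^hY^i$. Multiplying the identity in (F1) by $u^{\ell+1}$ gives
$$\sum_{i=0}^{\ell+1}\Bigl(\sum_{h=0}^{\ell+1}\phi_{h,i}\,u^{\ell+1-h}\Bigr)Y^i=J(q)^{-\ell-1}\cdot\bigl(q^\ell Y-J(q^\ell)\bigr)\cdot qW(Y).\tag{5}$$
The three factors on the right lie in $R[[q]][Y]$. Steps 1 and 2 let us compute their product modulo $q^{\ell+2}$ in time $O(\ell\,\mathsf P(\ell+2))$.

By (5), each of its $\ell+2$ coefficients with respect to $Y$ is a polynomial in $u$ of degree at most $\ell+1$. Corollary 4(b), applied in $R[q]/(q^{\ell+2})$ with $U=1/J(q)$, recovers each of these polynomials. This gives all the $\phi_{h,i}\bmod m$ in time $O(\ell\,\mathsf P(\ell+2)\log\ell)$.

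*Total cost.* Both $\mathsf P(N)$ and $\ell\,\mathsf P(\ell+2)$ are $O(\mathsf M(\ell^2\log(\ell m)))$. Regrouping the $O(\ell^2)$ coefficients between steps by merge sort costs $O(\ell^2\log(\ell m)\log\ell)$. The total is $O(\mathsf M(\ell^2\log(\ell m))\log\ell)$. ∎

### Proof of Theorem 1

Take the first $12\ell$ odd primes. By Chebyshev's bound they are $O(\ell\log\ell)$, so trial division finds them in negligible time. Their product has $O(\ell\log\ell)$ bits and is at least
$$(12\ell)!\ \ge\ (12\ell/e)^{12\ell}\ >\ (4\ell)^{12\ell}\ \ge\ \ell^{6\ell}\,2^{30\ell}\ >\ 2\,\ell^{6\ell}e^{18\ell}.$$
By (F3), each coefficient of $\Phi_\ell$ is therefore the integer of least absolute value in its class modulo this product.

Compute $\Phi_\ell\bmod p$ for each of these primes by the odd case of Theorem 2. This takes total time $O(\ell\,\mathsf M(\ell^2\log\ell)\log\ell)$. Then recover the $(\ell+2)^2$ coefficients by Chinese remaindering, in time $O(\ell^2\,\mathsf M(\ell\log\ell)\log\ell)$. Both costs, and that of sorting the residues by coefficient, are $O(\mathsf M(\ell^3\log\ell)\log\ell)$. ∎

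## 6. Even moduli

This section completes Theorem 2. It is not needed for Theorem 1.

Write $m=2^rm'$ with $m'$ odd. Residues modulo $2^r$ and $m'$ can be combined in time $O(\mathsf M(\log m))$ per coefficient, after inverting $m'$ modulo $2^r$ by Newton iteration. So it suffices to treat $m=2^r$.

Oddness was used only for the square roots in Proposition 5. In that proof, now let $d$ be the least power of three with $d\ge\ell^3$, and take cube roots. We still have $d\le N^2$. The proof is unchanged once Corollary 4(a) is known for powers of three, and that follows from this analogue of (1).

**Lemma 6.** *In the setting of §3, suppose that $\langle a\rangle_d=V^d$. Write $a=A_0+A_1+A_2$, where $A_\delta$ contains the terms $t^k$ with $\lfloor(\beta k\bmod3d)/d\rfloor=\delta$. Put $\nu(T_0,T_1,T_2)=T_0^3+T_1^3+T_2^3-3T_0T_1T_2$. Then*
$$V^{3d}=\bigl\langle 1+\nu(A_0,A_1,A_2-1)\bigr\rangle_{3d}.$$

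*Proof.* Let $z$ be an indeterminate. Form $Q_\delta\in S[z]$ from $A_\delta$ by replacing each $t^k$ with $t^kz^{\beta k\bmod d}$. Put $Q=\nu(Q_0,Q_1,Q_2-z^d)$.

The monomials $t^kz^h$ in the three arguments satisfy $\beta k-h\equiv0,\ d,\ 2d\pmod{3d}$, respectively. So every monomial $t^kz^h$ of $Q$ satisfies $h\equiv\beta k\pmod{3d}$. Also, $Q+z^{3d}$ has degree less than $3d$ in $z$. Hence
$$Q+z^{3d}=\sum_k a'_k\,t^kz^{\beta k\bmod3d}$$
for some $a'=\sum_k a'_kt^k\in S$.

Setting $z=1$ gives $a'=1+\nu(A_0,A_1,A_2-1)$. Setting $z=V$ makes $Q$ vanish, because $T_0+T_1+T_2$ divides $\nu$ and the three arguments sum to $\langle a\rangle_d-V^d=0$. Thus $V^{3d}=\langle a'\rangle_{3d}$. ∎
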